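\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\GL}{\mathrm{GL}}

\title{\textbf{The joint hard edge limit of several eigenvalues and singular values}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

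\begin{abstract}
The eigenvalues and the singular values of a bi-unitarily invariant random matrix stay correlated near the origin as the matrix size grows. For polynomial ensembles, the limiting correlation function was known for one eigenvalue and $k$ singular values. We treat $j$ complex eigenvalues and $k$ singular values, for all $j$ and $k$. We express this $j,k$-point function through the kernel of the ensemble at fixed matrix size, which answers a question left open by Allard and Kieburg. We then prove that it has an explicit pointwise hard edge limit, under assumptions that follow from those used before for $j=1$. For arbitrary bi-unitarily invariant ensembles, with no density and no determinantal structure, we find the joint limit in law of the two spectra at the origin. We also show that the smallest squared eigenradius is always of the order of the harmonic mean of the squared singular values. This explains the factor $n$ between the two hard edge scales.
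\end{abstract}

\tableofcontents

\section{Introduction}

A matrix $X\in\GL(n,\C)$ carries two spectra: its eigenvalues $z_1,\dots,z_n$, and its squared singular values $a_1,\dots,a_n\in\R_+=(0,\infty)$, which are the eigenvalues of $X^\dagger X$. For a given matrix they are tied only by the determinant and by Weyl's inequalities \cite{Weyl}. More can be said when $X$ is random and \emph{bi-unitarily invariant}, meaning that $U_1XU_2$ has the law of $X$ for all unitary $U_1,U_2$. The macroscopic densities are then related by the Haagerup--Larsen and single ring theorems \cite{HL,GKZ}. At fixed $n$, Kieburg and K\"osters \cite{KK} showed that the joint density of either spectrum determines that of the other.

To describe both spectra at once, Allard and Kieburg \cite{AK} introduced $j,k$-point correlation functions. We normalise them by
\begin{equation}
\E\sum F(z_{i_1},\dots,z_{i_j};a_{l_1},\dots,a_{l_k})=\int_{\C^j\times\R_+^k}F(z;a)\,R_{j,k}(z;a)\,d^2z\,da,
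\end{equation}
where the sum runs over distinct $i_1,\dots,i_j$ and distinct $l_1,\dots,l_k$. The function $f_{1,k}$ of \cite{AK,A} is given by $\pi R_{1,k}(z;a)=\frac{n\cdot n!}{(n-k)!}f_{1,k}(|z|^2;a)$.

The most tractable case is that of a \emph{polynomial ensemble}, where the squared singular values have a density
\begin{equation}\label{eq:PE}
f_{\rm SV}(a)=\frac1{n!}\det[K_n(a_i,a_{l})]_{i,l=1}^n\ \propto\ \Delta(a)\det[w^{[l-1]}(a_i)]_{i,l=1}^n,\qquad \Delta(a)=\prod_{i<l}(a_l-a_i).
\end{equation}
The kernel $K_n$ is taken to be a polynomial of degree $n-1$ in its second argument. We suppose that \eqref{eq:PE} is non-negative at every point, as it is for continuous weights. Otherwise our statements hold for almost every choice of the $k$ singular values. The ensemble is a \emph{P\'olya ensemble} if $w^{[l]}=(-x\partial_x)^lw_n$ for a single weight $w_n$.

Given a positive sequence $\nu_n$, the hard edge scaling is
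\begin{equation}
\widehat K_n(v,x)=\frac1{n\nu_n}K_n\Big(\frac v{n\nu_n},\frac x{n\nu_n}\Big),\qquad
\widehat R^{(n)}_{j,k}(z;b)=\frac1{\nu_n^j(n\nu_n)^k}R_{j,k}\Big(\frac z{\sqrt{\nu_n}};\frac b{n\nu_n}\Big).
\end{equation}
Starting from the formula for $R_{1,k}$ in \cite{AK}, Allard proved the following.

\begin{theorem}[{\cite[Theorem 2.5]{A}}]\label{thm:old}
Consider polynomial ensembles satisfying the assumptions recalled in Appendix \ref{app}, and let $K=\lim\widehat K_n$. Then, with $r=|z|^2$,
\begin{multline}\label{eq:old}
\lim_{n\to\infty}\pi\widehat R^{(n)}_{1,k}(z;b)=\int_0^\infty\!\!\int_0^\infty\frac{dv\,dt}{r^2}\Big(\frac{v+t}r-1\Big)e^{-(v+t)/r}\\
\times\det\begin{pmatrix}K(v,-t)&K(v,b_c)-\delta(v-b_c)\\K(b_d,-t)&K(b_d,b_c)\end{pmatrix}_{d,c=1}^k .
\end{multline}
\end{theorem}

A version with assumptions on the P\'olya weight is \cite[Theorem 2.12]{A}. As far as we know, these are the strongest results on mixed correlations at the hard edge. The case $j>1$ is left open in \cite{AK}, even at fixed $n$. Hard edge kernels of the singular values alone are known in many more cases, see for instance \cite{Kie,CZ}. For P\'olya ensembles the eigenvalues alone form a determinantal process \cite{KK}.

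Our aim is to remove the restriction to one eigenvalue, and then the restriction to polynomial ensembles. For $j\geq2$ the correlation functions also depend on the arguments of the eigenvalues, which play no role for $j=1$.

Section \ref{sec:poly} gives the $j,k$-point function at fixed $n$ (Theorem \ref{thm:finite}) and its limit (Theorem \ref{thm:main}), which is our main result. Section \ref{sec:gen} treats general bi-unitarily invariant ensembles (Proposition \ref{prop:scale} and Theorem \ref{thm:gen}). The proofs occupy Sections \ref{sec:pf1}--\ref{sec:pf3}, and Section \ref{sec:disc} is a discussion. Appendix \ref{app} checks that the assumptions of Theorem \ref{thm:old} imply ours.

\section{Limit of the $j,k$-point function at the origin}\label{sec:poly}

\subsection{Polynomial ensembles}

Fix $j\geq1$, $k\geq0$ and distinct $b_1,\dots,b_k>0$. The indices $\alpha,\beta$ run from $1$ to $j$, and $c,d$ from $1$ to $k$. The letter $m$ stands for integers $0\leq m_1<\dots<m_j$. We put $|m|=\sum m_\beta$ and write $[t^m]$ for the coefficient of $\prod t_\beta^{m_\beta}$. Let
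\begin{equation}
\psi_y(v)=\Big(1-\frac vy\Big)_+^{n-1},\qquad \cK_n(y,x)=\int_0^\infty\psi_y(v/n)\,\widehat K_n(v,x)\,dv .
\end{equation}
The ensemble enters our formula only through a determinant of size $j+k$,
\begin{equation}\label{eq:Dn}
\cD_n(y,t;b)=\det\begin{pmatrix}\cK_n(y_\alpha,-t_\beta)&\cK_n(y_\alpha,b_c)-\psi_{y_\alpha}(b_c/n)\\ \widehat K_n(b_d,-t_\beta)&\widehat K_n(b_d,b_c)\end{pmatrix},
\end{equation}
which is an antisymmetric polynomial in $t$. Define
\begin{equation}
\cL=\prod_{\alpha,\beta=1}^j\big(y_\alpha\partial_{y_\alpha}+t_\beta\partial_{t_\beta}\big),\qquad D_{n,m}(y;b)=[t^m]\,\cL\cD_n(y,t;b),\qquad\kappa_n(l)=\frac{n^l}{\binom{n-1}l}.
\end{equation}
Since $\kappa_n(l)=\prod_{i=1}^l in/(n-i)$, we have
\begin{equation}\label{eq:kappa}
l!\leq\kappa_n(l)\leq(l+1)^l\quad(l<n),\qquad\lim_{n\to\infty}\kappa_n(l)=l!.
\end{equation}
Finally, $\cT(z)$ is the set of upper triangular matrices with diagonal $z$, with Lebesgue measure $dT$ on the entries above the diagonal. We write $y(T)$ for the vector of squared singular values of $T$. For $j=1$ the set $\cT(z)$ is a single point of mass one.

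\begin{theorem}\label{thm:finite}
For a polynomial ensemble with $n\geq\max(j+2,k)$,
\begin{equation}\label{eq:finite}
\widehat R^{(n)}_{j,k}(z;b)=\frac{\pi^{-j(j+1)/2}}{\prod_\alpha|z_\alpha|^2}\sum_{m:\,m_j<n}\frac{\prod_\beta\kappa_n(m_\beta)}{\Delta(m)}\,\big|\det[z_\alpha^{m_\beta}]\big|^2\int_{\cT(z)}\frac{D_{n,m}(y(T);b)}{\Delta(-y(T))}\,dT .
\end{equation}
Each integrand is symmetric in $y$ and non-negative.
\end{theorem}

Pointwise statements below refer to the version \eqref{eq:finite} of the density. The non-negativity lets us pass to the limit with bounds on the real axis only.

\begin{assumptions}\label{ass}
Let $S=(-\infty,0]\cup\{b_1,\dots,b_k\}$.
\begin{enumerate}
\item For $x\in S$, $y>0$ and $0\leq l\leq j$, the sequences $\widehat K_n(b_d,x)$ and $\partial_y^l\cK_n(y,x)$ converge. We denote the limits by $K(b_d,x)$ and $\partial_y^l\cK(y,x)$.
\item For every compact $J\subset\R_+$, the functions
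\[
G_n(x)=\sum_d|\widehat K_n(b_d,x)|+\max_{l\leq j}\,\sup_{y\in J}|\partial_y^l\cK_n(y,x)|
\]
are bounded on bounded subsets of $S$, uniformly for large $n$. Moreover, for every $\varepsilon>0$,
\[
\limsup_{n\to\infty}\int_0^\infty e^{-\varepsilon t}G_n(-t)\,dt<\infty .
\]
\item $\cK(y,x)\to0$ as $y\downarrow0$, for $x\in\{0,b_1,\dots,b_k\}$.
\end{enumerate}
\end{assumptions}

The assumptions of Theorem \ref{thm:old} imply these \emph{for every $j$}, with
\begin{equation}\label{eq:laplace}
\cK(y,x)=\int_0^\infty e^{-v/y}K(v,x)\,dv ;
\end{equation}
see Appendix \ref{app}. The limit of \eqref{eq:Dn} is
\begin{equation}\label{eq:D}
\cD(y,t;b)=\det\begin{pmatrix}\cK(y_\alpha,-t_\beta)&\cK(y_\alpha,b_c)-e^{-b_c/y_\alpha}\\K(b_d,-t_\beta)&K(b_d,b_c)\end{pmatrix},\qquad y,t\in\R_+^j .
\end{equation}
No smoothness in $t$ is assumed, so the $t$-derivatives in $\cL\cD$ are taken in the sense of distributions.

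\begin{theorem}\label{thm:main}
Let $j\geq1$ and $k\geq0$, and consider polynomial ensembles satisfying Assumptions \ref{ass}. For each $y$, the distribution $\cL\cD(y,\cdot\,;b)$ is the restriction to $\R_+^j$ of an entire function. Put $D_m(y;b)=[t^m]\,\cL\cD(y,t;b)$. Then, for every $z\in(\C\setminus\{0\})^j$, the sequence $\widehat R^{(n)}_{j,k}(z;b)$ converges to
\begin{equation}\label{eq:main}
R^{(\infty)}_{j,k}(z;b)=\frac{\pi^{-j(j+1)/2}}{\prod_\alpha|z_\alpha|^2}\sum_{m}\frac{\prod_\beta m_\beta!}{\Delta(m)}\,\big|\det[z_\alpha^{m_\beta}]\big|^2\int_{\cT(z)}\frac{D_m(y(T);b)}{\Delta(-y(T))}\,dT .
\end{equation}
The integrands are non-negative and the sum is finite. The convergence is bounded on compact subsets of $(\C\setminus\{0\})^j$.
\end{theorem}

\begin{remark}
For $j=1$ and $r=|z|^2$, summing the series and integrating by parts in $t$ gives
\[
\pi R^{(\infty)}_{1,k}(z;b)=\frac1{r^2}\int_0^\infty e^{-t/r}\cL\cD(r,t;b)\,dt=\frac1{r^2}\int_0^\infty e^{-t/r}\Big(r\partial_r+\frac tr-1\Big)\cD(r,t;b)\,dt .
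\]
With \eqref{eq:laplace} this is \eqref{eq:old}. So Theorem \ref{thm:old} is contained in the case $j=1$ of Theorem \ref{thm:main}.
\end{remark}

\subsection{P\'olya ensembles}

Let $\cM w(s)=\int_0^\infty x^{s-1}w(x)\,dx$. We rescale the weight $w_n\in C^n(\R_+)$ so that $\nu_n=1$ and $\cM w_n(1)=1$. By \cite{KK}, see also \cite[Section 2.2]{A}, the kernel is $\widehat K_n(v,x)=\int_0^1Q_n(vu)P_{n-1}(xu)\,du$, where
\[
Q_n(v)=\frac1{n!}\partial_x^n[x^nw_n(x)]\Big|_{x=v/n},\qquad P_{n-1}(x)=\sum_{l<n}\frac{(-x)^l}{\kappa_n(l)\,\cM w_n(l+1)} .
\]

\begin{corollary}\label{cor:polya}
Let $w$ be a probability density on $\R_+$ with unbounded support and finite moments. Suppose that $w_n$ and its first $j-1$ derivatives converge to those of $w$, pointwise and locally boundedly. Suppose also that the moments converge, and that $Q_n\to Q$ in $L^1(0,v)$ for every $v>0$. Put $P(x)=\sum_{l\geq0}(-x)^l/(l!\,\cM w(l+1))$. Then Theorem \ref{thm:main} applies with
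\[
K(v,x)=\int_0^1Q(vu)P(xu)\,du,\qquad\cK(y,x)=\int_0^yw(u)P(xu/y)\,du,
\]
and
\begin{equation}\label{eq:polya}
D_m(y;b)=\frac1{\prod_\beta m_\beta!\,\cM w(m_\beta+1)}
\det\begin{pmatrix}L_{\alpha\beta}[y_\alpha w(y_\alpha)]&L_\alpha[\cK(y_\alpha,b_c)-e^{-b_c/y_\alpha}]\\[2pt]\int_0^1u^{m_\beta}Q(b_du)\,du&K(b_d,b_c)\end{pmatrix}.
\end{equation}
Here $L_\alpha=\prod_{\beta}(y_\alpha\partial_{y_\alpha}+m_\beta)$, and $L_{\alpha\beta}$ is the same product with the factor $\beta$ left out.
\end{corollary}

\begin{proof}
We use the variables $\varrho_l$ and the spherical function $\phi_s$ of Section \ref{sec:pf1}. For a P\'olya ensemble, $\E\phi_s(a)=\prod_{l<n}\cM w_n(s_l+1)/\cM w_n(l+1)$ when $\operatorname{Re}s_l=l$ \cite{KK}. By \eqref{eq:pivots}, $\varrho_l$ has the density $u^lw_n(u)/\cM w_n(l+1)$. Formula \eqref{eq:cdf} with $k=0$ then gives
\[
\cK_n(y,x)=\int_0^yw_n(u)P_{n-1}(xu/y)\,du .
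\]
By Scheff\'e's lemma, $w_n\to w$ in $L^1$. As the support of $w$ is unbounded, for each $L$ there is $c_L>0$ such that
\[
\cM w_n(l+1)\geq L^l\int_L^\infty w_n\geq c_LL^l
\]
for all $l$ and all large $n$. Hence $|P_{n-1}(x)|\leq c_L^{-1}e^{|x|/L}$ on $\C$, and $P_{n-1}\to P$ locally uniformly. Cauchy's estimates extend both facts to the derivatives. The first $j$ derivatives of $\cK_n$ in $y$ contain at most $j-1$ derivatives of $w_n$, so Assumptions \ref{ass} hold.

The entries of \eqref{eq:D} are now entire in $t$, and the coefficients can be taken column by column. The identity $(y\partial_y+l)\,y^{-l}\int_0^yu^lw(u)\,du=yw(y)$ gives \eqref{eq:polya}.
\end{proof}

\subsection{Example: two eigenvalues and the Ginibre ensemble}

Let $j=2$, $r_\alpha=|z_\alpha|^2$ and $y_1>y_2$. Then $y_1y_2=r_1r_2$ and $y_1+y_2=r_1+r_2+|T_{12}|^2$, so \eqref{eq:main} becomes
\begin{equation}\label{eq:two}
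R^{(\infty)}_{2,k}(z;b)=\sum_{m_1<m_2}\frac{m_1!\,m_2!\,|z_1^{m_1}z_2^{m_2}-z_1^{m_2}z_2^{m_1}|^2}{\pi^2r_1r_2\,(m_2-m_1)}\int_{\max(r_1,r_2)}^\infty D_m\Big(y,\frac{r_1r_2}y;b\Big)\frac{dy}y .
\end{equation}
For the Ginibre ensemble, $w_n(x)=e^{-x}$. The Mehler--Heine formula for Laguerre polynomials shows that Corollary \ref{cor:polya} applies for all $j,k$, with
\[
P(x)=Q(x)=J_0(2\sqrt x),\qquad\cK(y,b)-e^{-b/y}=-y\int_1^\infty e^{-yu}J_0(2\sqrt{bu})\,du .
\]
As a check, take $k=0$. Then $D_m=(m_2-m_1)(y_1-y_2)y_1y_2e^{-y_1-y_2}/(m_1!\,m_2!)^2$. The series \eqref{eq:two} sums to $\pi^{-2}(1-e^{-|z_1-z_2|^2})$, which is the Ginibre pair correlation.

\section{Limit at the origin for general bi-unitarily invariant ensembles}\label{sec:gen}

In this section the singular values have an arbitrary law, and may be deterministic. It was observed in \cite{A} that the hard edge scale of the squared eigenradii is $n$ times that of the squared singular values, and that a general explanation was missing. The following bounds provide one. Let
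\begin{equation}\label{eq:tau}
r_{\min}=\min_i|z_i|^2,\qquad\tau=\frac1n\sum_{i=1}^n\frac1{a_i}.
\end{equation}

\begin{proposition}\label{prop:scale}
For every $n$, every $a\in\R_+^n$ and $0<\varepsilon<1$,
\[
\Pb(\tau r_{\min}\leq\varepsilon\mid a)\leq\frac\varepsilon{1-\varepsilon},\qquad\Pb(\tau r_{\min}\geq1/\varepsilon\mid a)\leq e\,\varepsilon .
\]
\end{proposition}

So $r_{\min}$ is of the order of the harmonic mean $1/\tau$. This is a counterpart at fixed $n$ of the formula for the inner radius of the single ring \cite{HL}. In particular, $r_{\min}$ is of the order of $na_{\min}$ exactly when $a_{\min}\sum_i1/a_i$ is tight.

Now order $a_1\leq\dots\leq a_n$. Put $x_i^{(n)}=1/(n\nu_na_i)$ for $i\leq n$ and $x_i^{(n)}=0$ for $i>n$, and let $\tau_n=\sum_ix_i^{(n)}$. Following Olshanski and Vershik \cite{OV}, we regard $\omega_n=(\tau_n;x^{(n)})$ as a point of
\[
\Omega=\Big\{\omega=(\tau_\infty;x):\ x_1\geq x_2\geq\dots\geq0,\ \ \gamma:=\tau_\infty-\sum_ix_i\geq0\Big\},
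\]
with the topology of coordinatewise convergence. Let $N_l$ $(l\geq1)$ and $Z_{l,ii'}$ $(l\geq0,\ i,i'\geq1)$ be independent standard complex Gaussians, independent of $\omega$. Define the power series
\begin{equation}\label{eq:chi}
\chi_\omega(z)=\lim_{p\to\infty}\ \exp\Big(-\sum_{l\geq1}\frac{\gamma^{l/2}N_l}{\sqrt l}z^l\Big)\det\Big[\delta_{ii'}-z\sqrt{x_i}\sum_{l\geq0}\gamma^{l/2}Z_{l,ii'}z^l\Big]_{i,i'=1}^p .
\end{equation}

\begin{theorem}\label{thm:gen}
For each $\omega\in\Omega$ the coefficients in \eqref{eq:chi} converge in $L^2$, and $\chi_\omega$ is almost surely holomorphic on $\{\gamma|z|^2<1\}$. Let $X_n\in\GL(n,\C)$ be bi-unitarily invariant, and put $\chi_n(z)=\det(1-z(\sqrt{\nu_n}X_n)^{-1})$.
\begin{enumerate}
\item The sequence $\omega_n$ is tight if and only if $1/(\nu_nr_{\min})$ is tight.
\item If $\omega_n\to\omega$ in law, then $(\omega_n,\chi_n)\to(\omega,\chi_\omega)$ in law, for coefficientwise convergence.
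\item If in addition $\gamma\leq r_*^{-2}$ almost surely, for some $r_*\in(0,\infty]$, the same holds for locally uniform convergence on $\{|z|<r_*\}$. The points $\sqrt{\nu_n}z_i$ in this disc then converge in law to the zeros of $\chi_\omega$, jointly with $(n\nu_na_i)_i\to(1/x_i)_i$.
\end{enumerate}
\end{theorem}

By part 1, the hypothesis of part 2 holds along subsequences at every scale on which the smallest eigenvalue does not collapse to zero. When $\gamma=0$, the limit is the entire function $\det(1-z\,x^{1/2}Z_0)$. Given the singular values, the eigenvalues near the origin are then the inverse eigenvalues of an infinite Ginibre matrix with weighted rows.

\begin{remark}
Several ingredients of \eqref{eq:chi} have appeared before. Determinants of Gaussian analytic functions arise for truncated unitary matrices in the work of Krishnapur \cite{Kri}. The case of one non-zero $x_i$ arises for rank one multiplicative perturbations of Haar unitary matrices \cite{FI,Far}. Gaussian limits of traces and matrix elements in the single ring model are due to Benaych-Georges and Rochet \cite{BR}. Proving convergence of a characteristic polynomial through its coefficients is the method of \cite{Kri,BCG}.
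\end{remark}

\section{Proof: Fixed matrix size}\label{sec:pf1}

Replacing $X$ by $\sqrt{\nu_n}X$, we take $\nu_n=1$ in all proofs. We write $|z|^{2u}=\prod|z_\alpha|^{2u_\alpha}$.

\subsection{Tools from harmonic analysis}

The facts in this subsection are classical, and they also underlie \cite{KK}. For $y\in\R_+^N$ the spherical function
\[
\phi_s(y)=\Big(\prod_{l<N}l!\Big)\frac{\det[y_\alpha^{s_\beta}]}{\Delta(s)\Delta(y)}
\]
is entire and symmetric in $s\in\C^N$. Let $H$ have eigenvalues $y$ and Haar distributed eigenvectors, and let $H_l$ be its leading $l\times l$ block. The Gelfand--Naimark formula \cite{GN} states that
\[
\E\prod_{l=1}^N\Big(\frac{\det H_l}{\det H_{l-1}}\Big)^{s_l-N+l}=\phi_s(y).
\]
Take $H=(X^\dagger X)^{-1}$ and put $\varrho_l=\det H_l/\det H_{l+1}$ for $0\leq l<n$. Since $\phi_s(a)=\phi_{n-1-s}(1/a)$, we get
\begin{equation}\label{eq:pivots}
\E\Big[\prod_{l=0}^{n-1}\varrho_l^{\,s_l-l}\,\Big|\,a\Big]=\phi_s(a).
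\end{equation}
For integers $s_0<\dots<s_{n-1}\leq n-1$ this is a normalised Schur polynomial:
\begin{equation}\label{eq:schur}
\phi_s(a)=\frac{\mathsf s_\mu(1/a)}{\mathsf s_\mu(1,\dots,1)},\qquad\mu_{l+1}=l-s_l .
\end{equation}

We identify a bi-unitarily invariant function $h$ on $\GL(N,\C)$ with a symmetric function of the squared singular values $y$. Suppose that $h\Delta$ is integrable and has compact support in $\R_+^N$. Let $\cT_N$ be the space of all upper triangular matrices, with Lebesgue measure, and let $z$ be the diagonal of $T\in\cT_N$. The Gelfand--Naimark formula and the Jacobians of the QR and singular value decompositions give
\begin{equation}\label{eq:transform}
\begin{aligned}
\int_{\cT_N}h(T)|z|^{2u}\,dT&=\frac1{c_N}\int_{\C^{N\times N}}h(Y)\,\phi_u(y(Y))\,dY\\
&=\pi^{N(N+1)/2}\int_{y_1<\dots<y_N}h(y)\Delta(y)\frac{\det[y_\alpha^{u_\beta}]}{\Delta(u)}\,dy ,
\end{aligned}
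\end{equation}
with $c_N=\pi^{N(N-1)/2}/\prod_{l<N}l!$. We call this function of $u$ the \emph{transform} of $h$. It equals $\pi^{N(N+1)/2}\Delta(u)^{-1}\int_{\R_+^N}h(y)\Delta(y)\prod y_\alpha^{u_\alpha}dy$, so it determines $h$ almost everywhere.

If $X$ has an invariant density $f$, the Jacobian of the Schur decomposition shows that its eigenvalues have the density
\begin{equation}\label{eq:ev}
\frac{c_n}{n!}|\Delta(z)|^2g(z),\qquad g(z)=\int_{\cT(z)}f(T)\,dT .
\end{equation}
By invariance, $g$ depends only on the moduli $|z_i|$. It is symmetric in them because \eqref{eq:transform} is symmetric in $u$.

\subsection{Eigenvalues for given singular values}

The first assertion of the next lemma is a form of Kostlan's theorem \cite{Kos}, and is implicit in \cite{KK}.

\begin{lemma}\label{lem:kostlan}
Given $a$, the multisets $\{|z_i|^2\}$ and $\{\varrho_l\}$ have the same law. With $\tau$ as in \eqref{eq:tau}, and for $r>0$,
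\begin{equation}\label{eq:pivotbounds}
\Pb(\varrho_l\leq r\mid a)\leq(r\tau)^{l+1},\qquad\Pb(\varrho_0\geq r\mid a)\leq\frac e{1+r\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be an invariant density with compact support, and view $g$ as a function of the squared moduli. By \eqref{eq:pivots} and \eqref{eq:transform}, the vector $(\varrho_l)$ has the density $c_n\pi^ng\prod_l\varrho_l^{\,l}$. Integrating the phases out of \eqref{eq:ev} gives the symmetrisation of this density. Both conditional laws are weakly continuous in $a$, and $f$ is arbitrary. So they agree for every $a$.

By \eqref{eq:pivots}, \eqref{eq:schur} and Maclaurin's inequality,
\[
\E[\varrho_l^{-l-1}\mid a]=e_{l+1}(1/a)\Big/\binom n{l+1}\leq\tau^{l+1},
\]
where $e_l$ is the elementary symmetric polynomial. Markov's inequality gives the first bound.

Next, $1/\varrho_0=\sum_i|u_i|^2/a_i$ with $u$ uniform on the unit sphere of $\C^n$. By convexity, $\E[e^{-r/\varrho_0}\mid a]\leq\E e^{-r\tau n|u_1|^2}$. The product of $|u_1|^2$ and an independent Gamma$(n)$ variable is a standard exponential variable, and its conditional mean given $u$ is $n|u_1|^2$. By Jensen's inequality the last expectation is therefore at most $1/(1+r\tau)$. Markov's inequality gives the second bound.
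\end{proof}

Now let $a$ have distinct entries. Write $\cI_a\psi$ for the polynomial of degree less than $n$ that agrees with $\psi$ at $a_1,\dots,a_n$, and put $I_l(y)=[t^l](\cI_a\psi_y)(-t)$. For $j=1$ this interpolation appears, as a ratio of determinants, in the conditional density of \cite{AK}. For $n\geq j+2$ and $m_j<n$ define
\begin{equation}\label{eq:h}
h_m(y|a)=\frac{\prod_{\alpha,\beta}(y_\alpha\partial_{y_\alpha}+m_\beta)\ \det[I_{m_\beta}(y_\alpha)]}{\pi^{j(j+1)/2}\,\Delta(m)\,\Delta(-y)\prod_\alpha y_\alpha\prod_\beta\binom{n-1}{m_\beta}},
\end{equation}
with $h_m=0$ where $\Delta(y)=0$. The numerator is continuous because $\psi_y$ is $C^{n-2}$ in $y$. Let $m^c$ be the complement of $m$ in $\{0,\dots,n-1\}$.

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item The function $h_m(\cdot|a)$ has compact support, and its transform is $\phi_{(u,m^c)}(a)$.
\item We have $h_m\geq0$. For almost every $a$, the $j$-point function of the eigenvalues given $a$ is
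\begin{equation}\label{eq:cond}
\sum_m\big|\det[z_\alpha^{m_\beta}]\big|^2\int_{\cT(z)}h_m(T|a)\,dT .
\end{equation}
\item If $u$ is a rearrangement of $m$, then $|z|^{2u}h_m(T|a)\,dT$ is a probability measure on $\cT_j$. Under it, $(|z_\alpha|^2)_\alpha$ has the law of $(\varrho_{u_\alpha})_\alpha$ given $a$. In particular,
\[
\Pb(\varrho_l\leq y\mid a)=y^lI_l(y)\Big/\binom{n-1}l .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $I_l(y)=0$ for $y<\min a$, and $I_l(y)=\binom{n-1}ly^{-l}$ for $y>\max a$. The latter function is annihilated by $y\partial_y+l$. So $h_m$ is supported in $[\min a,\max a]^j$.

Let $\eta_l(u)$ be the coefficient of $x^l$ in the interpolant of $v\mapsto v^u$. Put $p(u)=\prod_{l<n}(u-l)$ and $\ell_l(u)=p(u)/((u-l)p'(l))$. Let $s$ be obtained from $(0,\dots,n-1)$ by replacing each $m_\alpha$ with $u_\alpha$. We have
\[
a_i^u=\sum_l\eta_l(u)\,a_i^l,\qquad u^q=\sum_l\ell_l(u)\,l^q\quad(0\leq q<n).
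\]
Insert these into the determinants $\det[a_i^{s_l}]$ and $\Delta(s)$. With Cauchy's determinant we obtain
\begin{equation}\label{eq:ratio}
\phi_{(u,m^c)}(a)=\frac{\det[\eta_{m_\beta}(u_\alpha)]}{\det[\ell_{m_\beta}(u_\alpha)]}
=\frac{\prod_{\alpha,\beta}(u_\alpha-m_\beta)}{(-1)^{j(j-1)/2}\Delta(u)\Delta(m)}\det\Big[\frac{p'(m_\beta)\,\eta_{m_\beta}(u_\alpha)}{p(u_\alpha)}\Big].
\end{equation}
For $\operatorname{Re}u<0$, the beta integral gives $\int_0^\infty y^{u-1}\psi_y(v)\,dy=(-1)^n(n-1)!\,v^u/p(u)$. Also $p'(l)=(-1)^{n-1-l}l!(n-1-l)!$. Hence
\[
\int_0^\infty y^{u-1}I_l(y)\,dy=-\binom{n-1}l\frac{p'(l)\,\eta_l(u)}{p(u)} .
\]
Under this integral, $y\partial_y+m_\beta$ acts as multiplication by $m_\beta-u$. The resulting signs multiply to $(-1)^{j^2+j}=1$, and $\Delta(-y)=(-1)^{j(j-1)/2}\Delta(y)$. So the transform of $h_m$ equals \eqref{eq:ratio} when all $\operatorname{Re}u_\alpha<0$, and then for all $u$ by analyticity.

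2. Let $f$ be a continuous invariant density, supported where $a$ lies in a compact set of vectors with distinct entries. For $T\in\GL(j,\C)$ put
\[
F_m(T)=c_n\int_{\cT_{n-j}}\int_{\C^{j\times(n-j)}}f\begin{pmatrix}T&B\\0&T'\end{pmatrix}|z'|^{2m^c}\,dB\,dT'\ \geq0,
\]
where $z'$ is the diagonal of $T'$. This function is bi-unitarily invariant, since $dB$ is invariant under unitary maps. By \eqref{eq:transform} with $N=n$, its transform is $\E\phi_{(u,m^c)}(a)$. Hence $F_m=\E h_m(\cdot|a)$ almost everywhere. As $f$ is arbitrary and $h_m$ is jointly continuous where $\Delta(y)\neq0$, we get $h_m\geq0$.

The Laplace expansion reads $\Delta(z,z')=\sum_m\pm\det[z_\alpha^{m_\beta}]\det[(z_i')^{m^c_l}]$. The second factors are orthogonal under integration over the phases of $z'$, and the mean square of each is a permanent. Since $g$ is symmetric, we may replace the permanent by $(n-j)!\,|z'|^{2m^c}$ when integrating \eqref{eq:ev} over $z'$. So the $j$-point function under $f$ is $\sum_m|\det[z_\alpha^{m_\beta}]|^2\int_{\cT(z)}F_m\,dT$. As $f$ is arbitrary, \eqref{eq:cond} follows.

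3. Compare part 1 with \eqref{eq:pivots} at the points $u+i\theta$, $\theta\in\R^j$. For $j=1$, the density of $\varrho_l$ is $\pi y^lh_l(y|a)=(y^lI_l)'/\binom{n-1}l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

Fix $a_c=b_c/n$ for $c\leq k$, and define the positive measure
\[
\Pi_n(da)=n^{-k}\frac{n!}{(n-k)!}f_{\rm SV}(a)\,da_{k+1}\cdots da_n .
\]
Its mass is $\det[\widehat K_n(b_d,b_c)]$. The next lemma is an identity of Giambelli type, in the sense of \cite{BOS}.

\begin{lemma}\label{lem:det}
For bounded measurable functions $g_1,\dots,g_j$ and $x\in\C^j$,
\begin{multline*}
\frac{n!}{(n-k)!}\int\det[(\cI_ag_\alpha)(x_\beta)]\,f_{\rm SV}(a)\,da_{k+1}\cdots da_n\\
=\det\begin{pmatrix}\int g_\alpha(v)K_n(v,x_\beta)\,dv&\int g_\alpha(v)K_n(v,a_c)\,dv-g_\alpha(a_c)\\K_n(a_d,x_\beta)&K_n(a_d,a_c)\end{pmatrix}.
\end{multline*}
\end{lemma}

\begin{proof}
Write $K_n(v,x)=\sum_{l<n}q_l(v)x^l$. Then $\int q_l(v)v^{l'}dv=\delta_{ll'}$ and $n!f_{\rm SV}(a)=\det[q_l(a_i)]\Delta(a)$. By a Schur complement,
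\[
\Delta(a)\det[(\cI_ag_\alpha)(x_\beta)]=\det\begin{pmatrix}a_i^{l'}&g_\alpha(a_i)\\-x_\beta^{l'}&0\end{pmatrix}.
\]
Multiply by $\det[q_l(a_i)]/n!$ and integrate all $n$ variables against the measure $dv+\sum_c\varepsilon_c\delta_{a_c}$. The coefficient of $\varepsilon_1\cdots\varepsilon_k$ is the left side of the lemma. By Andr\'eief's identity, applied to the first $n$ rows, this coefficient is also
\[
\det\begin{pmatrix}\delta_{ll'}&\int q_lg_\alpha&q_l(a_d)\\-x_\beta^{l'}&0&0\\-a_c^{l'}&-g_\alpha(a_c)&0\end{pmatrix}.
\]
The Schur complement of the identity block is the transpose of the matrix in the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Apply Lemma \ref{lem:det} at $x=-t/n$ to the functions $\psi_{y_\alpha}$ and to their $y$-derivatives. On the coefficient of $t^m$, the operator $\cL$ acts as $\prod_{\alpha,\beta}(y_\alpha\partial_{y_\alpha}+m_\beta)$. Therefore
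\begin{equation}\label{eq:avg}
\int h_m(y|a)\,\Pi_n(da)=\frac{\prod_\beta\kappa_n(m_\beta)}{\pi^{j(j+1)/2}\Delta(m)\prod_\alpha y_\alpha}\ \frac{D_{n,m}(y;b)}{\Delta(-y)},
\end{equation}
and the left side is non-negative. On $\cT(z)$ we have $\prod y_\alpha=\prod|z_\alpha|^2$. Integrating \eqref{eq:cond} against $\Pi_n$ gives \eqref{eq:finite}, by Tonelli's theorem.
\end{proof}

Let $\cD_n^{(1)}$ denote \eqref{eq:Dn} with $j=1$. Lemma \ref{lem:det} and part 3 of Lemma \ref{lem:h} also give
\begin{equation}\label{eq:cdf}
\int\Pb(\varrho_l\leq r\mid a)\,\Pi_n(da)=\kappa_n(l)\,r^l\,[t^l]\,\cD_n^{(1)}(r,t;b).
\end{equation}

\section{Proof: Limit of the $j,k$-point function}\label{sec:pf2}

Formula \eqref{eq:finite} contains a sum over $m$ and, for $j\geq2$, a non-compact integral. We control the sum first and the integral second.

\subsection{The sum over $m$}

\begin{lemma}\label{lem:coef}
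Let Assumptions \ref{ass} hold, let $J\subset\R_+$ be compact and let $L\geq1$. There are $C$ and $n_0$ such that, for $n\geq n_0$, $y\in J^j$, $r\in J$, $m_j<n$ and $l<n$,
\begin{align}
|D_{n,m}(y;b)|\prod_\beta\kappa_n(m_\beta)&\leq C(e/L)^{|m|},\label{eq:b1}\\
\int\Pb(\varrho_l\leq r\mid a)\,\Pi_n(da)&\leq C(er/L)^l.\label{eq:b2}
\end{align}
Moreover, $\cL\cD(y,\cdot\,;b)$ extends to an entire function, $D_{n,m}\to D_m$ pointwise, and
\begin{equation}\label{eq:tight}
\lim_{A\to\infty}\limsup_{n\to\infty}\Pi_n(\tau\geq A)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By antisymmetry we may take $y_1>\dots>y_j$. For $0<t_1<\dots<t_j$, every term of
\begin{equation}\label{eq:series}
\cL\cD_n(y,t;b)=\sum_{m}D_{n,m}(y;b)\det[t_\alpha^{m_\beta}]
\end{equation}
is then non-negative, by \eqref{eq:avg}. Fix a smooth function $\vartheta\geq0$ supported in $(1,2)$ with $\int\vartheta(t)\,dt/t=1$. Given $m$, put $\lambda_\beta=4^\beta L(m_\beta+1)$. Let $Y$ be the integral of \eqref{eq:series} against $\prod_\beta\vartheta(t_\beta/\lambda_\beta)\,dt_\beta/t_\beta$.

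On the support we have $t_{\beta+1}\geq2t_\beta$. A Schur polynomial is at least each of its monomials, so
\[
\det[t_\alpha^{m_\beta}]\geq\Delta(t)\prod_\beta t_\beta^{m_\beta-\beta+1}\geq2^{-j^2}\prod_\beta\lambda_\beta^{m_\beta}.
\]
Keeping only the term $m$ and using \eqref{eq:kappa}, we find
\[
Y\geq2^{-j^2}L^{|m|}D_{n,m}(y;b)\prod_\beta\kappa_n(m_\beta).
\]

For an upper bound, integrate by parts to move each $t_\beta\partial_{t_\beta}$ onto $\vartheta(t_\beta/\lambda_\beta)$. The resulting test functions are bounded independently of $\lambda_\beta$. Expanding \eqref{eq:Dn} shows that the $y$-derivatives of $\cD_n$ which occur are at most $C\prod_\beta G_n(-t_\beta)$ in modulus. The second assumption, with $\varepsilon=1/(2\cdot4^jL)$, gives
\[
Y\leq C\prod_\beta\int_{\lambda_\beta}^{2\lambda_\beta}G_n(-t)\,dt\leq C'\prod_\beta e^{2\varepsilon\lambda_\beta}\leq C'e^{|m|+j}
\]
for $n\geq n_0$. Neither $C'$ nor $n_0$ depends on $m$. This proves \eqref{eq:b1}. The coefficients of $\cD_n^{(1)}$ are non-negative by \eqref{eq:cdf}. The same argument, with $j=1$ and without $\cL$, therefore proves \eqref{eq:b2}.

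By \eqref{eq:b1} and $\kappa_n(l)\geq l!$, the polynomials \eqref{eq:series} are locally bounded on $\C^j$, uniformly in $n$. By the first two assumptions they converge to $\cL\cD$ as distributions on $\R_+^j$. An entire function is determined by its values on $\R_+^j$, so Montel's theorem gives locally uniform convergence on $\C^j$. Hence the coefficients converge.

Finally, if $\tau\geq A$, then \eqref{eq:pivotbounds} gives $\Pb(\varrho_0\leq5/A\mid a)\geq1-e/6>1/2$. By \eqref{eq:cdf},
\[
\Pi_n(\tau\geq A)\leq2\,\cD_n^{(1)}(5/A,0;b).
\]
Let $n\to\infty$ and then $A\to\infty$. The first row of this determinant tends to zero by the third assumption, which proves \eqref{eq:tight}.
\end{proof}

\subsection{The integral over $\cT(z)$}

Let $N\geq2$ and $0<y_1<\dots<y_N$, and put $s_y=\log(y_N/y_1)$. The Gelfand--Tsetlin patterns with top row $\log y$ form a convex polytope. Map a pattern to $\xi\in\R^N$, where $\xi_l$ is the sum of row $l$ minus the sum of row $l-1$. The image is the convex hull $\mathsf P_y$ of the permutations of $\log y$. It lies in the hyperplane $\sum\xi_l=\sum\log y_l$, on which we use the measure $d\xi=d\xi_1\cdots d\xi_{N-1}$.

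Let $V_y(\xi)$ be the volume of the fibre over $\xi$, whose dimension is $N'=(N-1)(N-2)/2$. The Harish-Chandra--Itzykson--Zuber formula takes the form (see \cite{Bar})
\[
\frac{\det[y_\alpha^{u_\beta}]}{\Delta(u)}=\int_{\mathsf P_y}e^{\langle u,\xi\rangle}V_y(\xi)\,d\xi .
\]
Comparing Laplace transforms in \eqref{eq:transform}, we see that for $h\geq0$ the image of $h(T)\,dT$ under $T\mapsto(\log|z_l|^2)_l$ is the mixture
\begin{equation}\label{eq:mixture}
\pi^{N(N+1)/2}\int_{y_1<\dots<y_N}h(y)\Delta(y)\,\big[V_y(\xi)\,d\xi\big]\,dy .
\end{equation}
We need three elementary properties, for $\xi,\xi'\in\mathsf P_y$:
\begin{equation}\label{eq:V}
V_y(\xi)\leq s_y^{N'},\qquad V_y\Big(\frac{\xi+\xi'}2\Big)\geq2^{-N'}V_y(\xi),\qquad\operatorname{vol}\mathsf P_y\geq\Big(\frac{s_y}{N-1}\Big)^{N-1}.
\end{equation}
The first holds because all entries of a pattern lie in an interval of length $s_y$. For the second, average the fibre over $\xi$ with one point of the fibre over $\xi'$. For the third, exchanging $\log y_1$ and $\log y_N$ between the positions $l$ and $N$ gives a segment in $\mathsf P_y$ for each $l<N$. The average of these $N-1$ segments is a box with the stated volume.

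Take $N=j$ and $h=\mathbf 1_{J^j}/|\Delta|$, with $J$ an open interval that is relatively compact in $\R_+$. By \eqref{eq:V}, the measure \eqref{eq:mixture} has a bounded density on $\R^j$. Thus
\begin{equation}\label{eq:slice}
\int_{\cT(z)}\frac{\mathbf 1_{J^j}(y(T))}{|\Delta(y(T))|}\,dT\leq C_J
\end{equation}
for almost every $z$. The left side is lower semicontinuous in $z$ by Fatou's lemma, so \eqref{eq:slice} holds for every $z$. In particular, $\{\Delta(y(T))=0\}$ is a null set of $\cT(z)$ when all $z_\alpha\neq0$.

What remains is the contribution of matrices with a small singular value,
\[
E_m(z,\epsilon|a)=\int_{\cT(z)}\mathbf 1\{\min y(T)<\epsilon\}\,h_m(T|a)\,dT .
\]
We need a bound at each point $z$, not only on average. We get one by passing from size $j$ to size $j+1$.

\begin{lemma}\label{lem:rem}
Let $j\geq2$, $n\geq j+3$ and $M>1$. There are constants $C=C(j,M)$ and $C_m=C_m(j,M)$, independent of $n$ and $a$, with the following property. If $1/M<|z_\alpha|^2<M$ for all $\alpha$ and $\epsilon<1/(eM)$, then
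\begin{align}
E_m(z,\epsilon|a)&\leq C^{m_j+1}\,\Pb(\varrho_{m_j}\leq eM\mid a),\label{eq:r1}\\
E_m(z,\epsilon|a)&\leq C_m\,\epsilon^{1/2}\,\tau^{|m|+j(j+1)/2}.\label{eq:r2}
\end{align}
\end{lemma}

\begin{proof}
The function $E_m$ is lower semicontinuous in $z$, so it suffices to treat almost every $z$. Put $N=j+1$. Let $m'\leq j$ be the least non-negative integer not in $m$, and let $m^+=m\cup\{m'\}$. For almost every $T$,
\[
h_m(T|a)=\int_\C\int_{\C^j}h_{m^+}(T^+|a)\,|z_N|^{2m'}\,dB\,d^2z_N,\qquad T^+=\begin{pmatrix}T&B\\0&z_N\end{pmatrix},
\]
because both sides are invariant and have the transform $\phi_{(u,m^c)}(a)$. Also $\min y(T^+)\leq\min y(T)$. On $\{y_1<\dots<y_N\}$ define
\[
\Lambda(dy)=\pi^{N(N+1)/2}\,\mathbf 1\{y_1<\epsilon\}\,h_{m^+}(y|a)\Delta(y)\,dy .
\]
Put $\xi_\alpha=\log|z_\alpha|^2$ for $\alpha\leq j$, and let $\xi_N$ be fixed by $\sum\xi_l=\sum\log y_l$. For $u\in\R^N$ with $u_N=m'$, the description \eqref{eq:mixture} gives
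\begin{equation}\label{eq:lift}
\pi^j\prod_{\alpha\leq j}|z_\alpha|^{2u_\alpha+2}\ E_m(z,\epsilon|a)\leq\int V_y(\xi)\,e^{\langle u,\xi\rangle}\,\Lambda(dy).
\end{equation}

Only those $y$ with $\xi\in\mathsf P_y$ contribute. For them, $s_y\geq\xi_1-\log\epsilon\geq1$. Given $v\in\mathsf P_y$, consider the set
\[
\mathsf A=\frac{\xi+v}2+\frac{\mathsf P_y-v}{2s_y}.
\]
Each point of $\mathsf A$ is the midpoint of $\xi$ and a point of $\mathsf P_y$. It lies within $1/2$ of $(\xi+v)/2$ in every coordinate. By \eqref{eq:V}, the volume of $\mathsf A$ is at least $(2j)^{-j}$, and
\begin{equation}\label{eq:local}
V_y(\xi)\,e^{\langle u,\xi+v\rangle/2}\leq2^{N'}(2j)^j\,e^{\sum_l|u_l|/2}\int_{\mathsf A}V_y(\xi')\,e^{\langle u,\xi'\rangle}\,d\xi' .
\end{equation}

For \eqref{eq:r1}, take $v=\xi$ and $u=(m_1,\dots,m_j,m')$. Then $\mathsf A\subset\{\xi_j'\leq\log(eM)\}$. By \eqref{eq:mixture} and part 3 of Lemma \ref{lem:h}, the $\Lambda$-integral of the last integral in \eqref{eq:local} is at most $\Pb(\varrho_{m_j}\leq eM\mid a)$. Since $\sum|u_l|\leq N(m_j+1)$, the bound \eqref{eq:r1} follows from \eqref{eq:lift}.

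For \eqref{eq:r2}, take $v=\log y$ and $u=(-j,\dots,-1,m')$. Both vectors are increasing. As $\xi\in\mathsf P_y$, all partial sums of $\xi-v$ are non-negative. Summation by parts gives
\[
\langle u,v-\xi\rangle=\sum_{l<N}(u_{l+1}-u_l)\sum_{i\leq l}(\xi_i-v_i)\geq\xi_1-v_1\geq\log\frac1{M\epsilon}.
\]
By \eqref{eq:local}, \eqref{eq:mixture} and part 1 of Lemma \ref{lem:h}, the right side of \eqref{eq:lift} is therefore at most
\[
C\epsilon^{1/2}\,\phi_{(-j,\dots,-1,m^c)}(a).
\]
This spherical function has the form \eqref{eq:schur} with $|\mu|=q:=|m|+j(j+1)/2$. We have $\mathsf s_\mu(1/a)\leq(n\tau)^q$, and the hook-content formula gives $\mathsf s_\mu(1,\dots,1)\geq(n/q)^q/q!$. This proves \eqref{eq:r2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The assertion about $\cL\cD$ is part of Lemma \ref{lem:coef}. Choose $M$ with $1/M<|z_\alpha|^2<M$, so that $|\det[z_\alpha^{m_\beta}]|^2\leq j!^2M^{|m|}$. For $\epsilon<1/(eM)$, split \eqref{eq:finite} as $S_n(\epsilon)+S_n'(\epsilon)$, according to whether $\min y(T)\geq\epsilon$ or $\min y(T)<\epsilon$.

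In $S_n(\epsilon)$ the vector $y(T)$ stays in a compact subset of $\R_+^j$, since the product of its entries is at most $M^j$. The bound \eqref{eq:b1} with $L=2eM$, together with \eqref{eq:slice}, provides a dominating function. Hence $S_n(\epsilon)$ converges to the corresponding part $S(\epsilon)$ of \eqref{eq:main}, which is finite. The integrands are non-negative as limits of non-negative functions. So $S(\epsilon)$ increases to $R^{(\infty)}_{j,k}(z;b)$ as $\epsilon\downarrow0$.

For $j=1$ we have $S_n'(\epsilon)=0$. For $j\geq2$, \eqref{eq:avg} gives
\[
0\leq S_n'(\epsilon)\leq j!^2\sum_mM^{|m|}\int E_m(z,\epsilon|a)\,\Pi_n(da).
\]
Use \eqref{eq:r1}, and \eqref{eq:b2} with $L$ large. The term $m$ is then at most $C\,2^{-m_j}$, uniformly in $\epsilon$ and in large $n$, and this bound is summable over $m$. For a fixed $m$, use \eqref{eq:r2} where $\tau<A$ and \eqref{eq:r1} where $\tau\geq A$:
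\[
\int E_m\,d\Pi_n\leq C_m\epsilon^{1/2}A^{|m|+j(j+1)/2}\det[\widehat K_n(b_d,b_c)]+C^{m_j+1}\,\Pi_n(\tau\geq A).
\]
Let $n\to\infty$, then $\epsilon\to0$, and then $A\to\infty$. By \eqref{eq:tight}, the right side tends to zero. Therefore
\[
\lim_{\epsilon\to0}\limsup_{n\to\infty}S_n'(\epsilon)=0 .
\]
This proves that \eqref{eq:finite} converges to \eqref{eq:main} and that the limit is finite. All bounds depend on $z$ only through $M$, which gives the local boundedness. \qed

\section{Proof: General bi-unitarily invariant ensembles}\label{sec:pf3}

\subsection{Proof of Proposition \ref{prop:scale}}

By Lemma \ref{lem:kostlan}, $r_{\min}$ has the conditional law of $\min_l\varrho_l$. For the first claim, sum the first bound of \eqref{eq:pivotbounds} over $l$, with $r=\varepsilon/\tau$. For the second, use $\min_l\varrho_l\leq\varrho_0$ and the second bound, with $r=1/(\varepsilon\tau)$. \qed

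\subsection{Proof of Theorem \ref{thm:gen}}

Let $W=\sqrt nU$, with $U$ a Haar unitary matrix of size $n$. The next lemma is close to results in \cite{Kri,BR}. We prove it because we assume no bound on $\sqrt n\|B\|$.

\begin{lemma}\label{lem:clt}
Fix $p$. Let $B=B_n$ be non-negative diagonal matrices whose first $p$ entries vanish, with $\|B\|\to0$ and $\operatorname{tr}B^2\to\gamma$. Then, jointly in law,
\[
\operatorname{tr}(BW)^l\to\sqrt l\,\gamma^{l/2}N_l\quad(l\geq1),\qquad(W(BW)^l)_{ii'}\to\gamma^{l/2}Z_{l,ii'}\quad(l\geq0,\ i,i'\leq p).
\]
\end{lemma}

\begin{proof}
We compute mixed moments. A moment vanishes unless it has the same number $q$ of factors $W$ and $\overline W$. In that case, the Weingarten formula \cite{CS} writes it as
\[
\sum_{\sigma,\sigma'\in S_q}n^q\,\mathrm{Wg}(\sigma^{-1}\sigma')\,\Sigma(\sigma,\sigma').
\]
Here $n^q\mathrm{Wg}$ tends to $1$ at the identity and to $0$ elsewhere. The factor $\Sigma(\sigma,\sigma')$ is the sum of the $B$-weights over those indices for which $\sigma$ matches the rows of the factors $W$ with the rows of the factors $\overline W$, and $\sigma'$ matches the columns.

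Each summation index carries one entry of $B$. It occurs once as a row index and once as a column index. The matchings split the summation indices into classes that must be equal. If a class is tied to a fixed index $i\leq p$, then $\Sigma=0$. Any other class has an even size $2c$ and contributes $\operatorname{tr}B^{2c}$. This tends to $\gamma$ for $c=1$ and to $0$ for $c\geq2$.

So all the $\Sigma$ are bounded, and only terms with $\sigma=\sigma'$ and all $c=1$ survive. In such a term, each trace is matched with a conjugate trace of the same length $l$, in one of $l$ rotations. Each matrix element is matched with its own conjugate. Every matched pair has weight $\gamma^l$. These are the moments of the stated Gaussians, by Wick's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The sets $\{\tau_\infty\leq A\}$ are compact in $\Omega$, so part 1 follows from Proposition \ref{prop:scale}.

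For the other assertions, suppose first that $\omega_n\to\omega$ is deterministic. Every $\omega$ is such a limit: take $x_i^{(n)}=x_i+\gamma/n+1/n^2$ for $i\leq n$. The polynomial $\chi_n$ has the law of $\det(1-z(x^{(n)})^{1/2}W)$.

\emph{Second moments.} The principal minors of $U$ are orthogonal in $L^2$, and those of size $l$ have mean square $1/\binom nl$. Hence
\begin{equation}\label{eq:second}
\E\big|[z^l]\chi_n\big|^2=n^le_l(x^{(n)})\Big/\binom nl .
\end{equation}
Separate the first $p$ variables and apply Maclaurin's inequality to the others. Since $n^i\binom n{l-i}/\binom nl\leq(nl/(n-l+1))^i\leq l^{2i}$, the right side of \eqref{eq:second} is at most
\[
\sum_{i\leq\min(p,l)}l^{2i}\,e_i(x_1^{(n)},\dots,x_p^{(n)})\Big(\sum_{i'>p}x_{i'}^{(n)}\Big)^{l-i}.
\]
Given $\gamma'>\gamma$, choose $p$ with $\gamma+\sum_{i>p}x_i<\gamma'$. We obtain
\begin{equation}\label{eq:geom}
\E\big|[z^l]\chi_n\big|^2\leq C\gamma'^{\,l}\qquad\text{for all $l$ and all large $n$.}
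\end{equation}

\emph{Truncation.} Choose $p_n\to\infty$ so slowly that $p_n\leq n$ and $\sum_{i\leq p_n}|x_i^{(n)}-x_i|\to0$. Let $\chi_{n,p}$ be obtained from $\chi_n$ by setting $x_i^{(n)}=0$ for $p<i\leq p_n$. It also satisfies \eqref{eq:geom}. By orthogonality of the minors,
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\E\big|[z^l](\chi_n-\chi_{n,p})\big|^2\leq l!\,\tau_\infty^{l-1}\sum_{i>p}x_i .
\end{equation}
Let $A$ and $B$ be the parts of the diagonal matrix $(x^{(n)})^{1/2}$ with $i\leq p$ and with $i>p_n$. Then $\operatorname{tr}B^2\to\gamma$ and $\|B\|^2\leq\tau_n/p_n\to0$. As formal power series,
\[
\chi_{n,p}(z)=\exp\Big(-\sum_{l\geq1}\frac{z^l}l\operatorname{tr}(BW)^l\Big)\det\Big[\delta_{ii'}-zA_{ii}\sum_{l\geq0}z^l(W(BW)^l)_{ii'}\Big]_{i,i'=1}^p .
\]
By Lemma \ref{lem:clt}, the coefficients converge jointly in law to those of the $p$-th term $\chi_{\omega,p}$ of \eqref{eq:chi}.

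\emph{Removing the truncation.} The coefficients of $\chi_{\omega,p}$ are martingales in $p$. Indeed, the determinant is linear in its last row, which is independent of the other variables and has mean $(0,\dots,0,1)$. By Fatou's lemma these coefficients satisfy \eqref{eq:geom}, uniformly in $p$. So they converge in $L^2$, and $\chi_\omega$ is almost surely holomorphic on $\{\gamma|z|^2<1\}$.

Together with \eqref{eq:approx}, this shows that the coefficients of $\chi_n$ converge jointly in law to those of $\chi_\omega$. By \eqref{eq:geom}, the tails of the power series are uniformly small in probability on compact subsets of $\{\gamma|z|^2<1\}$. Hence $\chi_n\to\chi_\omega$ in law for locally uniform convergence on this disc.

\emph{Random singular values.} By Skorokhod's theorem we may assume that $\omega_n\to\omega$ almost surely. Condition on the singular values and apply dominated convergence. This gives part 2 and the first statement of part 3. The convergence of the zeros follows from Hurwitz's theorem, since $\chi_\omega(0)=1$.
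\end{proof}

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} extends the hard edge limit of \cite{A} to any number of complex eigenvalues, at no cost in the assumptions. Under the assumptions of \cite{A}, formulas \eqref{eq:laplace} and \eqref{eq:main} involve only the limiting kernel. Two such ensembles with the same kernel $K$ on $\R_+\times\R$ therefore share all their mixed correlation functions at the origin. The case $k=0$ gives the limiting correlations of the eigenvalues alone, also for polynomial ensembles that are not of P\'olya type.

The obstacle for $j\geq2$ is visible in \eqref{eq:ratio}, where a Cauchy determinant stands in the denominator. Its factor $\prod(u_\alpha-m_\beta)$ becomes the operator $\cL$, and its factor $1/\Delta(u)$ becomes the integral over $j\times j$ triangular matrices. Every term of the resulting formula is non-negative, and the estimates of Section \ref{sec:pf2} rest on this.

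Theorem \ref{thm:gen} needs no structure beyond invariance, but it gives convergence in law rather than convergence of densities. It shows that the point process of the smallest singular values does not determine the small eigenvalues in general. One further number, $\gamma$, is needed and is enough.

We have not studied rates of convergence. We have also left aside the soft-hard edge of the Jacobi ensemble, which is treated for $j=1$ in \cite{A}. Formula \eqref{eq:finite} is exact and could serve as a starting point for both questions.

\appendix
\section{Comparison of the assumptions}\label{app}

Write $K_n(v,x)=\sum_{l<n}q_l(v)p_l(x)$, with bi-orthonormal functions $q_l$ and polynomials $p_l$. Put $\bar p_n(x)=n^{-1}\sum_l|p_l(x/(n\nu_n))|$. The conditions of \cite[Assumptions 2.1]{A} are the following.
\begin{enumerate}
\item[(a)] $\widehat K_n\to K$ pointwise on $\R_+\times\R$.
\item[(b)] $|\nu_n^{-1}q_l(v/(n\nu_n))|\leq e^{f(v)}$ and $|p_l(x/(n\nu_n))|\leq e^{g(x)}$. Here $f$ and $g$ are continuous, $f(v)=o(v)$ at infinity, and $e^f$ is integrable on bounded intervals.
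\item[(c)] For fixed real $x$,
\[
\lim_{R\to\infty}\lim_{n\to\infty}\int_R^\infty(1+t)(1+t/n)^{-n-2}\,\bar p_n(xt)\,dt=0 .
\]
\end{enumerate}
The bound on $q_l$ is required almost everywhere. As in the proof given in \cite{A}, we take the $b_c$ among the points where it holds. For continuous weights this is no restriction.

\begin{lemma}
Conditions (a)--(c) imply Assumptions \ref{ass} and \eqref{eq:laplace}, for all $j$ and $k$.
\end{lemma}

\begin{proof}
By (b), $|\widehat K_n(v,x)|\leq e^{f(v)}\bar p_n(x)$ and $\bar p_n\leq e^g$. Let $y\in J$, $l\leq j$ and $n\geq2j+2$. Then $(1-v/(ny))_+^{n-1-l}\leq e^{-v/(2y)}$, so
\[
|\partial_y^l\psi_y(v/n)|\leq C(1+v)^je^{-cv}
\]
with $C,c>0$ independent of $n$. Moreover, $\partial_y^l\psi_y(v/n)\to\partial_y^le^{-v/y}$. Dominated convergence gives the first assumption and \eqref{eq:laplace}. Applied to \eqref{eq:laplace} as $y\downarrow0$, it gives the third.

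The same bounds show that $G_n\leq C\bar p_n\leq Ce^g$, so $G_n$ is locally bounded uniformly in $n$. Finally, $(1+t/n)^{-n-2}\geq e^{-3t}$. Condition (c) with $x=-3/\varepsilon$ therefore yields $\limsup_n\int_R^\infty e^{-\varepsilon t}\bar p_n(-t)\,dt<\infty$ for some $R$. This is the second assumption.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} M. Allard, \emph{Hard edge asymptotics of correlation functions between singular values and one eigenvalue}, arXiv:2501.15765.
\bibitem{AK} M. Allard and M. Kieburg, \emph{Correlation functions between singular values and eigenvalues}, arXiv:2403.19157.
\bibitem{Bar} Yu. Baryshnikov, \emph{GUEs and queues}, Probab. Theory Related Fields 119 (2001).
\bibitem{BR} F. Benaych-Georges and J. Rochet, \emph{Fluctuations for analytic test functions in the single ring theorem}, arXiv:1504.05106.
\bibitem{BCG} C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields 182 (2022).
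\bibitem{BOS} A. Borodin, G. Olshanski and E. Strahov, \emph{Giambelli compatible point processes}, Adv. in Appl. Math. 37 (2006).
\bibitem{CZ} T. Claeys and J. Zhang, \emph{Biorthogonal ensembles of derivative type}, arXiv:2601.18427.
\bibitem{CS} B. Collins and P. \'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006).
\bibitem{Far} A. Fares, \emph{Zeros of random analytic functions and spectral properties of perturbed unitary matrices}, arXiv:2509.03252.
\bibitem{FI} P. J. Forrester and J. R. Ipsen, \emph{A generalisation of the relation between zeros of the complex Kac polynomial and eigenvalues of truncated unitary matrices}, Probab. Theory Related Fields 175 (2019).
\bibitem{GN} I. M. Gelfand and M. A. Naimark, \emph{Unit\"are Darstellungen der klassischen Gruppen}, Akademie-Verlag, Berlin, 1957.
\bibitem{GKZ} A. Guionnet, M. Krishnapur and O. Zeitouni, \emph{The single ring theorem}, Ann. of Math. 174 (2011).
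\bibitem{HL} U. Haagerup and F. Larsen, \emph{Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras}, J. Funct. Anal. 176 (2000).
\bibitem{Kie} M. Kieburg, \emph{Hard edge statistics of products of P\'olya ensembles and shifted GUE's}, J. Approx. Theory 276 (2022).
\bibitem{KK} M. Kieburg and H. K\"osters, \emph{Exact relation between singular value and eigenvalue statistics}, Random Matrices Theory Appl. 5 (2016), arXiv:1601.02586.
\bibitem{Kos} E. Kostlan, \emph{On the spectra of Gaussian matrices}, Linear Algebra Appl. 162--164 (1992).
\bibitem{Kri} M. Krishnapur, \emph{From random matrices to random analytic functions}, Ann. Probab. 37 (2009).
\bibitem{OV} G. Olshanski and A. Vershik, \emph{Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}, Amer. Math. Soc. Transl. Ser. 2, 175 (1996).
\bibitem{Weyl} H. Weyl, \emph{Inequalities between the two kinds of eigenvalues of a linear transformation}, Proc. Natl. Acad. Sci. USA 35 (1949).
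\end{thebibliography}

\end{document}
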